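\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\wtP}{\widetilde P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Additive Tropical Varieties and Simple Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subset of $\R^n$ is additive if it is closed under the coordinate-wise maximum, and a tropical polynomial is simple if each of its monomials involves at most one variable. Izhakian and Shustin proved that additive tropical hypersurfaces, and additive tropical curves in $\R^2$ and $\R^3$, are cut out by finitely many simple polynomials. We give a short proof that needs no description of the shape of these sets. It applies to additive tropical varieties of any dimension and codimension, and so it also proves the conjecture of Izhakian and Shustin.
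\end{abstract}

\maketitle

\section{Introduction}

Tropical addition $a\oplus b=\max\{a,b\}$, performed in each coordinate, turns $\R^n$ into an idempotent semigroup. Its subsemigroups are called \emph{additive} sets. A tropical polynomial whose monomials are univariate or constant is called \emph{simple}, and so is the common corner locus of finitely many such polynomials. Simple sets are easily seen to be additive. Izhakian and Shustin \cite{IS} proved the converse for tropical hypersurfaces (their Theorem 5.1), for rational affine subspaces (Theorem 5.2), and for tropical curves in $\R^2$ and $\R^3$ (Theorem 6.4). They conjectured it for all tropical varieties (Conjecture 4.3).

For hypersurfaces, the proof in \cite{IS} combines a contractibility theorem for idempotent semigroups, a case analysis of Newton polygons, and a reduction to plane sections. For space curves, it describes the curve as a spine with branches, constructs two auxiliary sets containing it, and then removes the superfluous parts by polynomials with explicitly prescribed exponents and coefficients. We know of no other proof. The closest later results are Hampe's theorem \cite{H} that an additive tropical variety invariant under translations along $(1,\dots,1)$ is supported on a tropical linear space, and the description of additive semilinear sets by Horn clauses due to Bodirsky and Mamino \cite{BM}. Neither theorem is used below.

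In this paper we show that every additive tropical variety is simple (Theorem \ref{t:main}), without the contractibility theorem, Newton polytopes, or spines. The starting point is that a maximal monomial loses its lead when one of its variables is decreased far enough (Lemma \ref{l:ray}). This settles hypersurfaces in a few lines (Theorem \ref{t:hyp}), and shows that the equation of a hypersurface contained in a simple one is a function of the equation of the latter (Lemma \ref{l:factor}). In higher codimension, we separate a point from the variety by projecting only the part of the variety that lies in a suitable orthant (Lemma \ref{l:elim}). A single formula, \eqref{e:F}, then makes the equation of this projection valid on the whole variety.

The plan of intersecting the cylinders over coordinate projections, and then removing the excess by tropical sums of an equation and a correction term, comes from \cite{IS}. The recovery of a tropical variety from generic projections goes back to \cite{BG,HT}, but such projections do not respect $\oplus$. The choice of the index $i$ in the proof of Lemma \ref{l:elim} is an observation made in \cite[Section 3]{BM}, and a correction term with a large exponent is used for another purpose in \cite[Section 4]{MR}.

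\section{Tropical polynomials and tropical varieties}

We denote by $e_1,\dots,e_n$ the standard basis of $\R^n$, and by $\pi_I:\R^n\to\R^I$ the projection to the coordinates indexed by $I$. Points are compared coordinate-wise. Apart from $\oplus$, all arithmetic notation is the ordinary one. Piecewise linear functions are continuous and have finitely many pieces.

\subsection{Polynomials and corner loci}
We regard a tropical polynomial as a function
$$f(y)=\max_{\omega\in\Omega}\,(\langle\omega,y\rangle+A_\omega),$$
where $\Omega\subset\Z^n_{\ge0}$ is finite and nonempty, and $A_\omega\in\R$. Its \emph{corner locus} $Z(f)$ consists of the points where at least two monomials attain the maximum, that is, the points near which $f$ is not affine. We say that $f$ \emph{vanishes} on $P$ if $P\subset Z(f)$. By convexity,
\begin{equation}\label{e:touch}
f\ge g,\quad f(y)=g(y),\quad y\in Z(g)\quad\Longrightarrow\quad y\in Z(f).
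\end{equation}
In particular, if $f$ and $g$ vanish on $P$, then so does $f\oplus g$.

A monomial of $f$ is \emph{essential} if it alone attains the maximum at some point; the other monomials can be omitted. We call $f$ \emph{reduced} if each variable is absent from at least one of its monomials. Tropical division by a monomial makes any polynomial reduced and preserves its corner locus.

\begin{lemma}\label{l:ray}
Let $f$ be reduced and let $y\notin Z(f)$. If the monomial attaining $f(y)$ involves the $j$-th variable, then $y-te_j\in Z(f)$ for some $t>0$.
\end{lemma}

\begin{proof}
Along this ray the given monomial tends to $-\infty$, while another monomial stays constant. Take the first point where the given one is not the unique maximum.
\end{proof}

\subsection{Varieties and their projections}
We need the usual notion of a tropical variety also inside an open set. For a rational polyhedron $\sigma$, let $\Z\sigma$ be the lattice of integral vectors parallel to $\sigma$. In a complex of pure dimension $d$, the cells of dimensions $d$ and $d-1$ are called \emph{facets} and \emph{ridges}.

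\begin{definition}
Let $W\subset\R^n$ be open and convex. A $d$-dimensional tropical set-variety in $W$ is the intersection of $W$ with the support of a finite, possibly empty, rational polyhedral complex of pure dimension $d$ whose facets have positive integral weights $w(\sigma)$ satisfying the balancing condition
$$\sum_{\sigma\supset\tau}w(\sigma)\,v_\tau(\sigma)=0\in\Z^n/\Z\tau$$
at each ridge $\tau$ that meets $W$. Here $v_\tau(\sigma)$ is the generator of $\Z\sigma/\Z\tau$ pointing into $\sigma$.
\end{definition}

For $W=\R^n$ this is the definition of \cite{IS}. Connectedness is not assumed. A nonempty $n$-dimensional tropical set-variety in $\R^n$ is all of $\R^n$, since each ridge has facets on both sides.

Let $\pi$ be a coordinate projection and let $Q$ be a $d$-dimensional tropical set-variety in $\pi^{-1}(W)$. Put
$$\pi_*Q=W\cap\bigcup\pi(\sigma),$$
where $\sigma$ runs over the facets on which $\pi$ is injective. Then $\pi_*Q$ is a $d$-dimensional tropical set-variety in $W$. This is the standard push-forward \cite[Section 2]{GKM}, and we recall why it is balanced over $W$. Subdivide the cells so that their images form a complex, put $m_\sigma=[\Z\pi(\sigma):\pi(\Z\sigma)]$, and let each of the above facets $\sigma$ contribute the weight $m_\sigma w(\sigma)$ to its image. We have $m_\sigma v_{\pi(\tau)}(\pi(\sigma))=m_\tau\pi(v_\tau(\sigma))$, while the vectors $v_\tau$ of contracted facets project to zero. Hence the balancing condition at a ridge of $\pi_*Q$ is a linear combination of the projected conditions at the ridges mapped onto it.

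The next lemma accounts for the contracted facets.

\begin{lemma}\label{l:line}
Let $Q$ be a $d$-dimensional tropical set-variety in $W\times\R$, and let $\pi$ be the projection along the last, vertical, coordinate. If $y\in Q$ and $\pi(y)\notin\pi_*Q$, then $Q$ contains the vertical line $\ell$ through $y$.
\end{lemma}

\begin{proof}
The sets $Q$ and $\pi_*Q$ are closed in $W\times\R$ and in $W$, respectively. So we may move $y$ slightly within a facet, and assume that every cell meeting $\ell$ has an image of dimension at least $d-1$. All facets meeting $\ell$ are parallel to $\ell$, since $\pi(y)\notin\pi_*Q$.

Suppose that $\ell\cap Q$ has a boundary point $y'$ in $\ell$. The cell $\tau$ containing $y'$ in its relative interior is not parallel to $\ell$, and hence is a ridge. By balancing, there is a facet directly above $\tau$ and another directly below it. They cover a neighborhood of $y'$ in $\ell$, a contradiction.
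\end{proof}

\subsection{Equations of hypersurfaces}
For $W=\R^n$ the following is \cite[Proposition 2.4]{M}, whose proof we recall because it works in any $W$.

\begin{lemma}\label{l:eq}
An $(n-1)$-dimensional tropical set-variety $Q$ in $W\subset\R^n$ equals $Z(f)\cap W$ for some reduced tropical polynomial $f$.
\end{lemma}

\begin{proof}
Set $f=0$ on one component of $W\setminus Q$ and continue it along generic paths. On crossing a facet $\sigma$, add $w(\sigma)$ times the affine function with primitive integral gradient that is zero on $\sigma$ and increases in the direction of crossing. By balancing, a small loop around a ridge adds nothing. Since $W$ is simply connected, $f$ is well defined. It is convex along generic segments, so it is the maximum of its finitely many affine pieces, and it bends exactly along $Q$. Adding an integral linear function makes it a reduced polynomial.
\end{proof}

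\section{Simple polynomials and orthants}

The first statement is the easy direction of the main theorem, cf.\ \cite[Corollary 4.2]{IS}.

\begin{lemma}\label{l:easy}
A simple polynomial $h$ satisfies $h(u\oplus v)=h(u)\oplus h(v)$. Every simple set is additive.
\end{lemma}

\begin{proof}
The identity holds for each monomial of $h$, hence for $h$. If $u,v\in Z(h)$ and $h(u)\ge h(v)$, then two monomials that are maximal at $u$ remain maximal at $u\oplus v$. So $Z(h)$ is additive, and so is any intersection of such sets.
\end{proof}

For a tropical polynomial $f$, let $f_j(s)$ be the limit of $f(y)$ when $y_j=s$ and the other coordinates tend to $-\infty$. Thus $f_j$ is the maximum of the monomials involving no variable other than $y_j$, or $-\infty$ if there are none. A simple polynomial $h$ equals $\bigoplus_jh_j(y_j)$. Conversely, take finitely many convex nondecreasing piecewise linear functions with rational slopes, each depending on one coordinate. Then a positive integral multiple of their maximum is a simple polynomial.

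By an \emph{orthant} we mean a set
$$O=\{y\in\R^n\ :\ y_j<z_j\ \text{for all}\ j\},\qquad z_j\in\R\cup\{+\infty\};$$
the numbers $z_j$ are its \emph{bounds}. If $G$ is simple, then $\{G<0\}$ is empty or an orthant. In the latter case, for each finite bound $z_j$ we have $G_j(z_j)=0$, and $G_j$ has positive slopes to the right of $z_j$. We also allow $G=-\infty$, with the orthant $\R^n$.

\section{Additive hypersurfaces}

\begin{theorem}\label{t:hyp}
Every additive tropical set-hypersurface $P\subset\R^n$ equals $Z(f)$ for a simple polynomial $f$, which can be taken reduced and with only essential monomials.
\end{theorem}

\begin{proof}
Write $P=Z(f)$, omit the inessential monomials, and make $f$ reduced. Suppose that a monomial involves the $j$-th and the $k$-th variables, $j\ne k$, and take a point $y\notin P$ where it attains the maximum. By Lemma \ref{l:ray}, $P$ contains $y-se_j$ and $y-te_k$ for some $s,t>0$. The tropical sum of these points is $y$, a contradiction.
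\end{proof}

The same rays describe the hypersurfaces contained in a simple one.

\begin{lemma}\label{l:factor}
Let $O$ be an orthant with bounds $z_j$, let $h$ be a simple polynomial, nonconstant on $O$, and let $f$ be a reduced polynomial with $Z(f)\cap O\subset Z(h)$. Then $f=\varphi\circ h$ on $O$, where $\varphi$ is a nondecreasing piecewise linear function with rational slopes on the interval $h(O)$. Moreover, $\varphi\circ h_j=f_j$ on $(-\infty,z_j)$ for each variable $y_j$ of $h$.
\end{lemma}

\begin{proof}
Let $y\in O\setminus Z(h)$. If $\partial_jh(y)=0$, then the monomial attaining $h(y)$ remains the unique maximum along the ray $y-te_j$, $t\ge0$. This ray lies in $O$ and misses $Z(h)$, so it misses $Z(f)$, and $\partial_jf(y)=0$ by Lemma \ref{l:ray}. Hence, for a large constant $C$, all partial derivatives of $Ch-f$ are nonnegative on $O\setminus Z(h)$, and $Ch-f$ is nondecreasing on $O$. If now $u,v\in O$ and $h(u)\le h(v)$, then $h(u\oplus v)=h(v)$, and therefore
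$$f(u)\le f(u\oplus v)\le f(v).$$
So $f=\varphi\circ h$ on $O$ with $\varphi$ nondecreasing.

Sending all coordinates but $y_j$ to $-\infty$ gives $\varphi\circ h_j=f_j$. The intervals $h_j((-\infty,z_j))$ are nested and their union is $h(O)$, so one of them equals $h(O)$. Inverting this $h_j$ on the interval where it increases, we see that $\varphi=f_j\circ h_j^{-1}$ is piecewise linear with rational slopes.
\end{proof}

\section{Additive varieties of arbitrary codimension}

Let $P\subset\R^n$ be a nonempty additive tropical set-variety of dimension $d<n$. Denote by $\cS$ the set of simple polynomials vanishing on $P$, together with $-\infty$. It is closed under $\oplus$ and under ordinary addition of constants. We first find an element of $\cS$ in any $d+1$ variables. We then use these elements to cut out orthants in which $P$ projects well, and finally turn the equations of these projections into elements of $\cS$.

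\subsection{Cylinders over coordinate projections}

\begin{lemma}\label{l:cyl}
For each set $I$ of $d+1$ indices, there is a reduced simple polynomial $g_I$ in the variables $y_j$, $j\in I$, that vanishes on $P$.
\end{lemma}

\begin{proof}
We claim that the additive set $P+\R e_k$ is a tropical set-variety of dimension $d$ or $d+1$. Let $\pi$ be the projection along $e_k$. If $\pi_*P=\emptyset$, then $P+\R e_k=P$ by Lemma \ref{l:line}.

Otherwise, some facet projects injectively to $\R^J$ for a $d$-element set $J\not\ni k$. Then $(\pi_J)_*P$ is nonempty, so $\pi_J(P)=\R^J$. Suppose that $P$ contains a line $u+\R e_k$. The points $v\oplus(u+te_k)$, with $v\in P$ and $t\in\R$, show that $\pi_{J\cup\{k\}}(P)$ contains a ray over every point $\ge\pi_J(u)$ of $\R^J$. This is impossible, as $\dim P=d$. Lemma \ref{l:line} now gives $\pi(P)=\pi_*P$, so that $P+\R e_k=\pi_*P\times\R$, and the claim follows.

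Apply the claim successively to all $k\notin I$, and then to further indices, if necessary, until the dimension is $n-1$. We obtain an additive tropical set-hypersurface containing $P$ and invariant under translations along $e_k$, $k\notin I$. Let $g_I$ be its equation from Theorem \ref{t:hyp}. By this invariance and Lemma \ref{l:ray}, no monomial of $g_I$ involves $y_k$ with $k\notin I$.
\end{proof}

Fix these polynomials and put $\wtP=\bigcap_IZ(g_I)\supset P$.

\subsection{Auxiliary orthants}

\begin{lemma}\label{l:elim}
For each $x\in\wtP\setminus P$ there are a set $I$ of $d+1$ indices and an element $G\in\cS$ such that the orthant $O=\{G<0\}$ contains $x$, and $Q=\pi_I(P\cap O)$ is a $d$-dimensional tropical set-variety in $\pi_I(O)$ not containing $\pi_I(x)$. Finitely many pairs $(I,G)$ suffice for all $x$.
\end{lemma}

\begin{proof}
There is an index $i$ such that no $y\in P$ satisfies $y\le x$ and $y_i=x_i$, since otherwise $x$ would be a tropical sum of $n$ points of $P$. Starting with $I=\{1,\dots,n\}$ and $G=-\infty$, we remove indices other than $i$ from $I$, one at a time, and keep the following properties:
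\begin{enumerate}
\item[(a)] $x\in O$, and $Q$ is a $d$-dimensional tropical set-variety in $\pi_I(O)$;
\item[(b)] no $y\in Q$ satisfies $y\le\pi_I(x)$ and $y_i=x_i$.
\end{enumerate}

Suppose that $|I|>d+1$, and take $g=g_J$ with $J\subset I\setminus\{i\}$. Since $x\in Z(g)$, the value $g(x)$ is attained by a nonconstant monomial, say in $y_k$. Write $g=p(y_k)\oplus q(y)$, where $p$ collects the monomials involving $y_k$. Then $p$ is strictly increasing and $p(x_k)\ge q(x)$. Let $c\in(x_k,+\infty]$ be the least among the bound $z_k$ of $O$ and the corners of $p$ greater than $x_k$. Replace $G$ by $G\oplus(g-p(c))$, leaving it unchanged if $c=+\infty$. This intersects $O$ and $Q$ with $\{g<p(c)\}$, and so preserves (a) and (b). Now $\pi_I(O)=W\times(-\infty,c)$, where $W=\pi_{I\setminus\{k\}}(O)$, and $q<p(c)$ on $W$.

Since $g$ vanishes on $Q$ and $p$ has no corner in $(x_k,c)$, we have
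\begin{equation}\label{e:bound}
p(y_k)\le\max\{p(x_k),q(y)\}\quad\text{for all}\ y\in Q.
\end{equation}
The right-hand side is a continuous function on $W$ and is less than $p(c)$. Hence $Q$ is closed in $W\times\R$. By convexity, a facet meeting $\pi_I(O)$ then has no points over $W$ outside $\pi_I(O)$. Discarding the other facets, we see that $Q$ is a tropical set-variety in $W\times\R$. It contains no vertical line, so by Lemma \ref{l:line} its projection to $W$ equals its push-forward. This gives (a) for $I\setminus\{k\}$. If $y\in Q$ and $y_j\le x_j$ for all $j\in I\setminus\{k\}$, then $q(y)\le q(x)\le p(x_k)$, and \eqref{e:bound} yields $y_k\le x_k$. This gives (b) for $I\setminus\{k\}$.

We stop after $n-d-1$ steps. At each step there are only finitely many possibilities for $J$, $k$, and $c$.
\end{proof}

\subsection{Simplicity of additive varieties}

\begin{theorem}\label{t:main}
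A tropical set-variety $P\subset\R^n$ of any dimension $d<n$ is additive if and only if it is simple. In particular, this holds for tropical set-curves in $\R^2$ and $\R^3$.
\end{theorem}

\begin{proof}
By Lemma \ref{l:easy}, we only need to consider an additive $P$, which we may assume nonempty. For each $x\in\wtP\setminus P$ we construct a simple polynomial vanishing on $P$ but not at $x$, so that only finitely many polynomials occur. Together with the $g_I$, they define $P$.

\medskip

{\it Step 1.} Take $I,G,O,Q$ from Lemma \ref{l:elim}. By Lemma \ref{l:eq}, the hypersurface $Q$ is defined in $\pi_I(O)$ by a reduced polynomial $f$, which we fix once for each pair $(I,G)$. Put $h=g_I$. Viewing $f$ and $h$ as functions on $\R^n$, we have
$$P\cap O\subset Z(f)\cap O\subset Z(h),\qquad x\in (O\cap Z(h))\setminus Z(f).$$
Lemma \ref{l:factor} gives $f=\varphi\circ h$ on $O$. As $x\in Z(h)$ and $O$ is open, the interval $h(O)$ extends to the right of $h(x)$. If $\varphi$ has corners greater than $h(x)$, let $b$ be the least of them and replace $G$ by $G\oplus(h-b)$. This shrinks $O$ to $O\cap\{h<b\}$, which still contains $x$.

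In either case, $\varphi$ is now affine on the part of $h(O)$ to the right of $h(x)$. Let $\psi$ be the function $\varphi-f(x)$ on $h(O)$, continued affinely to $+\infty$. Thus $\psi$ is nondecreasing on $h(\R^n)$, affine on $[h(x),+\infty)$, and zero at $h(x)$, and $\psi\circ h=f-f(x)$ on $O$. For a large integer $N$, set
\begin{equation}\label{e:F}
F=\max\{\psi\circ h,\ NG\}.
\end{equation}

\medskip

{\it Step 2.} We show that a positive multiple of $F$ is a simple polynomial. It suffices to check that $\max\{\psi\circ h_j,NG_j\}$ is convex for each variable $y_j$ of $h$. Let $z_j$ be the corresponding bound of $O$. The function $\psi\circ h_j$ is convex on $(-\infty,z_j)$, where it equals $f_j-f(x)$. It is also convex on the open set where it is positive, since $\psi$ is affine and increasing wherever it is positive. If these two open sets cover $\R$, we are done.

Otherwise $z_j$ is finite and $\psi(h_j(z_j))\le0=G_j(z_j)$. For large $N$, the maximum then equals $NG_j$ on $[z_j,+\infty)$. So it is convex on each side of $z_j$, and also at $z_j$, where the convex function $NG_j$ touches it from below.

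\medskip

{\it Step 3.} Since $NG(x)<0=\psi(h(x))$, we have $F=f-f(x)$ near $x$, and so $x\notin Z(F)$.

Let $y\in P$. If $F(y)=NG(y)$, then $y\in Z(F)$ by \eqref{e:touch}. Otherwise $F=\psi\circ h$ near $y$, and there are two cases.
\begin{itemize}
\item If $F(y)>0$, then $\psi$ is affine with positive slope near $h(y)$, and $y\in Z(h)$ gives $y\in Z(F)$.
\item If $F(y)\le0$, then $G(y)<0$. So $y\in P\cap O\subset Z(f)$ and $F=f-f(x)$ near $y$, which again gives $y\in Z(F)$.
\end{itemize}

\medskip

{\it Step 4.} There are finitely many pairs $(I,G)$ in Lemma \ref{l:elim}, and each determines $f$, $h$, and $\varphi$. The rest of the construction, including the choice of $N$, depends on $x$ only through the corner $b$, if it exists, and the number $f(x)$. Since $x\in Z(h)\setminus Z(f)$, the function $\varphi$ is not affine with positive slope near $h(x)$. Hence $f(x)=\varphi(h(x))$ is the value of $\varphi$ at a corner or on a constant piece, and there are finitely many such values.
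\end{proof}

\begin{remark}
For curves in $\R^3$, the proof of Lemma \ref{l:elim} has a single step. For instance, let $L=Z(y_1\oplus y_2)$ and $T=Z(0\oplus y_1\oplus y_2)$ in $\R^2$, and let $P=(L\times\{0\})\cup(T\times\{1\})$. Then $\wtP=(L\cup T)\times\{0,1\}$ contains the superfluous points $x=(-t,-t,1)$, $t>0$. Take $g_{\{1,2\}}=\max\{y_1,y_2,2y_1,2y_2\}$. For all these points the construction gives $i=3$, $G=g_{\{1,2\}}$, and $f=\max\{0,y_3\}$, and the one polynomial
$$F=\max\{-1,\ y_3-1,\ y_1,\ y_2,\ 2y_1,\ 2y_2\}$$
removes the whole open ray.
\end{remark}

\end{document}
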